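\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\bi}{\mathbf{i}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{Thom's Transversality Theorem with Minimal Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We prove that the $(p+1)$-jets which are not transverse to a $C^2$ submanifold of a space of $p$-jets are covered by countably many submanifolds of codimension larger than the dimension of the source. Bernard and Mandorino conjectured this for smooth submanifolds and proved it for analytic ones. It follows that the non-transverse maps form a rectifiable set of positive codimension in $C^{p+2}$. We show that Thom's theorem can fail for $C^{1,1}$ submanifolds, and we find the exact regularity of the maps needed for this set to be rectifiable, or to have zero measure.

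\medskip
\noindent MSC: 58B15, 58A20, 58D20.

\section{Introduction}

Zero is a regular value of ``most'' functions on the unit ball $B^n\subset\R^n$. The number of derivatives needed to prove this depends on the proof. One can apply Sard's theorem to the function, which requires the class $C^n$, see \cite{W}. One can also observe that the bad functions are those whose $1$-jet meets a fixed submanifold of codimension $n+1$. This works in the class $C^2$ and gives more: the bad functions form a rectifiable set of codimension one. The notions of small sets used here are recalled in Section~\ref{base}.

Gromov \cite[p.~33]{G} proposed to derive the jet transversality theorem in the second way. Let $Y$ be a finite dimensional manifold and $A$ a submanifold of $J^p(B^n,Y)$ of codimension $c$. We denote by $NA$ the set of maps $f$ such that $j^pf$ is not transverse to $A$ on $B^n$, and we set
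\[
\tilde A=\{j^{p+1}_xf:\ j^pf\text{ is not transverse to $A$ at }x\}.
\]
The method works provided $\tilde A$ has codimension at least $n+1$, which is clear when $c>n$. Eliashberg and Mishachev \cite[Section 2.3]{EM} use such a statement as a lemma. Bernard and Mandorino \cite{BM} noted that it had not been proved, and made it a conjecture. They established it when $A$ is analytic, and when $A$ has no \emph{degenerate} point, that is, no point at which transversality fails for a reason independent of the derivatives of order $p+1$.

A second example shows the difficulty, and also the way out. Let $A\subset J^1(B^n,\R)$ be the hypersurface $y=G(x,\xi)$, where $\xi$ stands for the differential. Its degenerate points are the solutions of
\[
\partial_xG-\xi=0,\qquad \partial_\xi G=0,
\]
and they may form a complicated closed set. But if $G$ is $C^2$, the antisymmetric part of the Jacobian matrix of these $2n$ equations is a symplectic form. The kernel of this matrix is isotropic, so its rank is at least $n$. The degenerate points thus have codimension at least $n$ in $A$. This is a known fact on characteristic points in the Heisenberg group, see Balogh \cite{Ba}, and see \cite{AMM} for related results on general distributions. We will see that a similar argument applies to the conormal bundle of any $A$. It gives the conjecture, under a weaker hypothesis than smoothness.

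\begin{thm}\label{conj}
Let $X$ and $Y$ be smooth finite dimensional manifolds, $n=\dim X$, and let $A\subset J^p(X,Y)$ be a submanifold of class $C^k$, $2\leq k\leq\infty$. Then $\tilde A$ is contained in a countable union of $C^{k-1}$ submanifolds of $J^{p+1}(X,Y)$ of codimension at least $n+1$.
\end{thm}

In the arXiv version of \cite{BM}, the conjecture says that $\tilde A$ \emph{is} such a union. Only the inclusion is used there, and Section~\ref{cantor} shows that equality can fail for a smooth $A$. Theorem~\ref{conj} allows us to replace ``analytic'' by ``$C^2$'' in the main theorem of \cite{BM}.

\begin{thm}\label{main}
Let $A$ be a $C^2$ submanifold of $J^p(B^n,Y)$, and $r\geq p+2$. Then $NA$ is rectifiable of codimension one in $C^r(\bar B^n,Y)$. In particular, it is Baire meager and Aronszajn null.
\end{thm}

\begin{proof}
The evaluation map $E_{p+1}:(x,f)\mapsto j^{p+1}_xf$ is a $C^1$ submersion on $B^n\times C^r(\bar B^n,Y)$, see \cite[Theorem 10.4]{AR}. If $S$ is one of the submanifolds given by Theorem~\ref{conj}, then $E_{p+1}^{-1}(S)$ is a $C^1$ submanifold of finite codimension at least $n+1$. On it, the projection $(x,f)\mapsto f$ is Fredholm of negative index. The images of these countably many projections cover $NA$, and Proposition~\ref{facts} below applies.
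\end{proof}

The classical proof, as well as its prevalence version \cite{HSY}, goes through Sard's theorem. It needs $A$ of class $C^{n-c+1}$ and $r\geq p+1+n-c$. In Theorem~\ref{main} neither requirement depends on the dimensions, and it is natural to ask whether they can be weakened further. For the submanifold, one cannot even pass from $C^2$ to $C^{1,1}$ and keep the density of transverse maps.

\begin{thm}\label{lip}
Let $p,q,c\geq1$ and $n\geq c+2$. There is a closed $C^{1,1}$ submanifold $A\subset J^p(B^n,\R^q)$ of codimension $c$ such that $NA$ is a neighborhood of $0$ in $C^{p+1}(\bar B^n,\R^q)$, hence in $C^r(\bar B^n,\R^q)$ for all $p+1\leq r\leq\infty$.
\end{thm}

For the maps, the answer is complete. For $0\leq\alpha<1$, let $F_\alpha$ be the little H\"older space of maps $f\in C^{p+1}(\bar B^n,\R^q)$ such that $|d^{p+1}f(x)-d^{p+1}f(x')|=o(|x-x'|^\alpha)$ uniformly. It is a separable Banach space in which smooth maps are dense, and $F_0=C^{p+1}$. We say that $A$ \emph{has order $p$} if at least one of its tangent spaces does not contain the tangent space to the fiber of $J^p\to J^{p-1}$, where $J^{-1}=B^n$.

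\begin{thm}\label{holder}
Let $A\subset J^p(B^n,\R^q)$ be a $C^2$ submanifold of codimension $1\leq c\leq n$, let $0\leq\alpha<1$, and set
\[
\alpha_*=\frac{n-c}{n-c+2}.
\]
The set $NA$ is Baire meager in $F_\alpha$. If $A$ does not have order $p$, it is rectifiable of codimension one. If $A$ has order $p$, then:
\begin{itemize}
\item For $\alpha\geq\alpha_*$, the set $NA$ is Aronszajn null, hence Haar null.
\item For $\alpha<\alpha_*$, the set $NA$ is not Haar null.
\item Whatever $\alpha$, the set $NA$ is not rectifiable of positive codimension.
\end{itemize}
\end{thm}

So, for every $C^2$ submanifold of order $p$ and codimension $1\leq c\leq n$, rectifiability takes exactly $p+2$ derivatives, and zero measure takes exactly $p+1+\alpha_*$. In our first example, zero is a regular value of almost every function of little H\"older class $C^{1,\alpha}$ if and only if $\alpha\geq(n-1)/(n+1)$.

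Theorem~\ref{conj} is proved in Section~\ref{sconj}, the positive statements of Theorem~\ref{holder} in Section~\ref{sholder}, and the negative results in Section~\ref{sneg}.

\section{Small sets and rectifiable sets}\label{base}

We follow \cite[Section 2]{BM}, which builds on \cite{Z} and \cite{Be}. All manifolds are second countable. Let $F$ be a separable Banach space and $R\subset F$.

The set $R$ is \textbf{Haar null} if some Borel probability measure vanishes on all its translates. It is \textbf{Aronszajn null} if, for every sequence $f_j$ with dense span, it is covered by Borel sets $R_j$ such that $R_j$ meets each line of direction $f_j$ in a set of zero length. A \textbf{probe} for $R$ is a finite dimensional subspace $V$ such that $R$ meets each translate of $V$ in a set of zero Lebesgue measure.

A Lipschitz graph of codimension $d$ is a subset of the graph of a Lipschitz map $E\to G$, where $E\oplus G$ is a splitting of a separable Banach space and $\dim G=d$. A subset of $F$, or of a separable Banach manifold, is \textbf{rectifiable of codimension one} if it is a countable union of sets $\Phi(\Gamma)$, where $\Phi$ is a $C^1$ Fredholm map of some index $i$ and $\Gamma$ is a Lipschitz graph of codimension $i+1$ in the open domain of $\Phi$. This is the same as being rectifiable of positive codimension. Each of these three classes of sets is stable under subsets and countable unions.

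\begin{prop}[{\cite[Section 2]{BM}, \cite{Z}}]\label{facts}
The image of a separable Banach manifold by a $C^1$ Fredholm map of negative index is rectifiable of codimension one. Rectifiable sets of codimension one are Baire meager and Aronszajn null, and Aronszajn null sets are Haar null. A Borel set is Aronszajn null if its probes contain a non-empty open set of subspaces of some fixed dimension.
\end{prop}

To prove that a set is not rectifiable, we will use that rectifiable sets remain small after a slight thickening.

\begin{lem}\label{thick}
Let $R\subset F$ be rectifiable of codimension one, and $v_0\in F\setminus\{0\}$. There is a Borel probability measure $\mu$ on $F$ such that $\mu(f+R+Kv_0)=0$ for every $f\in F$ and every compact set $K\subset\R$ of zero length.
\end{lem}

\begin{proof}
Consider one of the pieces $\Phi(\Gamma)$. We enlarge $\Gamma$ to the whole graph of the Lipschitz map $E\to G$, fix $s_0\in\Gamma$ in the domain of $\Phi$, and set $T=d\Phi(s_0)$. The map $T|_E$ has index $-1$. Choose a finite dimensional space $V$ containing $v_0$ and $T(G)$, with $V+T(E)=F$, and let $Q:F\to F/V$ be the quotient map. Then $QT|_E$ is onto, and its kernel $N$ has dimension $\dim V-1$. Let $\Pi$ be a projection of $E\oplus G$ onto $N$ which vanishes on $G$. For $s,s'\in\Gamma$ we have
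\[
|s-s'|\leq C\big(|\Pi(s-s')|+|QT(s-s')|\big).
\]
If $s,s'$ lie in a small closed ball $B$ around $s_0$ and $Q\Phi(s)=Q\Phi(s')$, then $|QT(s-s')|\leq|s-s'|/(2C)$, hence $|s-s'|\leq2C|\Pi(s-s')|$. So $\Phi(\Gamma\cap B)$ meets each translate of $V$ in a Lipschitz image of a subset of $N$. Therefore $\Phi(\Gamma\cap B)+Kv_0$ meets it in a Lipschitz image of a subset of $N\times K$, which has zero measure.

Countably many sets $\Phi(\Gamma\cap B)$ cover $R$. Let $(f_j)$ list bases of the corresponding spaces $V$, scaled so that $\sum|f_j|<\infty$. Let $\mu$ be the law of $\sum t_jf_j$, where the $t_j$ are independent and uniform in $[0,1]$. The sets $f+\Phi(\Gamma\cap B)+Kv_0$ are Suslin sets, hence $\mu$-measurable, and they are $\mu$-null by Fubini's theorem.
\end{proof}

\section{The conjecture}\label{sconj}

We prove Theorem~\ref{conj}. Let $\pi:J^{p+1}\to J^p$ be the projection. Since $\tilde A\subset\pi^{-1}(A)$, and $\tilde A$ is empty when $c=0$, we may assume $1\leq c\leq n$. The question is local. We use coordinates $(x,y_\gamma)$, where $y_\gamma\in\R^q$ stands for $\partial^\gamma f(x)$, and we write $A=\varphi^{-1}(0)$ for a $C^k$ submersion $\varphi$ with values in $\R^c$. We also regard $\varphi$ as a function on $J^{p+1}$.

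For $z=j_x^{p+1}f$, let $D\varphi(z)$ be the $c\times n$ Jacobian matrix of $\varphi\circ j^pf$ at $x$. Then $z\in\tilde A$ if and only if $\varphi(z)=0$ and $\lambda D\varphi(z)=0$ for some row vector $\lambda\neq0$. Write
\[
\lambda\,d\varphi=\sum_i\xi_i\,dx_i+\sum_{|\gamma|\leq p}\eta^\gamma\cdot dy_\gamma,\qquad \eta^\gamma\in(\R^q)^*.
\]
With $e_i$ the unit multi-indices, we have
\begin{equation}\label{total}
(\lambda D\varphi)_i=\xi_i+\sum_{|\gamma|\leq p}\eta^\gamma\cdot y_{\gamma+e_i}.
\end{equation}
The \emph{symbol} of $\lambda$ at a point of $J^p$ is the $(\R^q)^*$-valued polynomial $P_\lambda(X)=\sum_{|\gamma|=p}\eta^\gamma X^\gamma$. We identify $b\in\R^n$ with the linear polynomial $\sum b_iX_i$. If $\zeta=(\zeta_\gamma)_{|\gamma|=p+1}$ is a vector along the fibers of $\pi$, then \eqref{total} gives
\begin{equation}\label{vertical}
\lambda D\varphi(z+\zeta)\,b=\lambda D\varphi(z)\,b+\langle bP_\lambda,\zeta\rangle,
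\end{equation}
where the bracket pairs $\zeta_\gamma$ with the coefficient of $X^\gamma$.

A point $a\in A$ is \emph{degenerate} if there is $\lambda\neq0$ such that $P_\lambda=0$ at $a$ and $\lambda D\varphi(z)=0$ for one, hence for every, $z$ above $a$. This is the notion of \cite{BM}. Denoting by $A_0$ the set of degenerate points, we have
\begin{equation}\label{split}
\tilde A=\pi^{-1}(A_0)\cup Z,\qquad Z=\{z\in\pi^{-1}(A):\ \lambda D\varphi(z)=0\text{ for some $\lambda$ with }P_\lambda\neq0\}.
\end{equation}
In both terms, we eliminate $\lambda$ by means of the following lemma.

\begin{lem}\label{elim}
Let $S$ be a $C^{k-1}$ manifold and $M(s):\R^c\to\R^N$ a $C^{k-1}$ family of linear maps, $s\in S$. Let $S'$ be the set of points $s$ for which there is $\lambda\neq0$ such that the map $(s,\lambda)\mapsto M(s)\lambda$ vanishes and has rank at least $n$ at $(s,\lambda)$. Then $S'$ is contained in a countable union of $C^{k-1}$ submanifolds of codimension at least $n-c+1$ in $S$.
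\end{lem}

\begin{proof}
For $j\geq1$, let $S'_j$ be the set of $s\in S'$ with $\dim\ker M(s)=j$. Fix $s_0\in S'_j$ and a corresponding $\lambda$. Near $s_0$, after changes of bases of class $C^{k-1}$ in $s$, we have
\[
M(s)=\begin{pmatrix}I_{c-j}&0\\0&\Psi(s)\end{pmatrix},\qquad\Psi(s_0)=0,\qquad\lambda=(0,\lambda').
\]
These changes preserve the rank of our map at its zeros. At $(s_0,\lambda)$ this rank is $c-j$ plus the rank of $s\mapsto\Psi(s)\lambda'$. Hence $n-c+j$ components of $\Psi(s)\lambda'$ have independent differentials at $s_0$. Near $s_0$ they vanish on $S'_j$, since $\Psi$ does. Countably many such neighborhoods cover $S'_j$.
\end{proof}

\subsection{The non-degenerate case}

If $P_\lambda\neq0$, the map $b\mapsto bP_\lambda$ is injective. By \eqref{vertical}, the map $z\mapsto\lambda D\varphi(z)$ then has rank $n$ along the fibers of $\pi$. We apply Lemma~\ref{elim} with $S=\pi^{-1}(A)$ and $M(z)\lambda=\lambda D\varphi(z)$. It covers $Z$ by countably many $C^{k-1}$ submanifolds of codimension at least $n-c+1$ in $\pi^{-1}(A)$, hence at least $n+1$ in $J^{p+1}$. This case was obtained in \cite{BM} by a study of minors.

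\subsection{The degenerate case}

In view of \eqref{split}, the next statement completes the proof of Theorem~\ref{conj}.

\begin{prop}\label{deg}
The set $A_0$ is contained in a countable union of $C^{k-1}$ submanifolds of $A$ which have codimension at least $n+1$ in $J^p$.
\end{prop}

\begin{proof}
The conormal bundle $L\subset T^*J^p$ of $A$ is a $C^{k-1}$ submanifold of dimension $\dim J^p$, parametrized by $(a,\lambda)\mapsto\lambda\,d\varphi(a)$. Its tangent vectors are of the form $(\dot a,\ \dot\lambda\,d\varphi+\lambda\,d^2\varphi(\dot a,\cdot))$ with $d\varphi\,\dot a=0$. The symmetry of $d^2\varphi$ shows that $L$ is Lagrangian.

For $0\leq l<p$, let $G_l$ be the map on $T^*J^p$ whose components are
\[
H_i=\xi_i+\sum_{|\gamma|\leq l}\eta^\gamma\cdot y_{\gamma+e_i}\quad(1\leq i\leq n),\qquad\text{and}\qquad\eta^\gamma\quad(l<|\gamma|\leq p).
\]
It is linear on the fibers. Let $a\in A_0$, let $\lambda$ be as in the definition of degeneracy, and let $(\xi,\eta)=\lambda\,d\varphi(a)\neq0$. If $\eta$ were zero, \eqref{total} would give $\xi=0$. So there is a largest $l$ such that the polynomial $P=\sum_{|\gamma|=l}\eta^\gamma X^\gamma$ is not zero. We have $l<p$, and $G_l$ vanishes at our covector. We claim that $G_l|_L$ has rank at least $n$ there.

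For $|\gamma|=l+1$ and $1\leq s\leq q$, the Poisson bracket $\{H_i,\eta_s^\gamma\}=\partial H_i/\partial y_\gamma^s$ is the $s$-th component of the coefficient of $X^\gamma$ in $X_iP$. Since $b\mapsto bP$ is injective, we can select $n$ functions $\eta^\gamma_s$ whose matrix $B$ of brackets with the $H_i$ is invertible. These $n$ functions commute with each other. Together with the $H_i$, they have the invertible matrix of brackets
\[
\begin{pmatrix}*&B\\-B^t&0\end{pmatrix}.
\]
Their Hamiltonian vectors therefore span a symplectic subspace $W$ of dimension $2n$. A linear combination of their differentials vanishes on $TL$ if and only if its Hamiltonian vector belongs to $TL$, because $TL$ is Lagrangian. But $W\cap TL$ is isotropic in $W$, so it has dimension at most $n$. This proves the claim.

It remains to apply Lemma~\ref{elim}, for each $l$, with $S=A$ and $M(a)\lambda=G_l(a,\lambda\,d\varphi(a))$.
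\end{proof}

\subsection{An example}\label{cantor}

Let $\chi\geq0$ be a smooth function on $\R$, with $|\chi'|\leq1$, whose zero set is a Cantor set. In $J^2(\R,\R)$, consider the smooth hypersurface $A=\varphi^{-1}(0)$, where
\[
\varphi=y_0-xy_1+x^3-y_2^3+x\chi(y_1).
\]
We compute
\[
D\varphi=3x^2-(1-\chi'(y_1))\,xy_2-3y_3y_2^2+\chi(y_1).
\]
For $y_3<-1$, this is at least $2x^2+2y_2^2+\chi(y_1)$. In this open region, $\tilde A$ is thus given by $x=y_0=y_2=\chi(y_1)=0$. It has uncountably many connected components, so $\tilde A$ is not equal to a countable union of submanifolds.

\section{The H\"older case}\label{sholder}

We prove the positive statements of Theorem~\ref{holder}. The set $\tilde A$ is a countable union of compact sets, so $NA$ is a countable union of closed sets. Its complement is dense in $C^{p+2}$ by Theorem~\ref{main}, hence in $F_\alpha$. Thus $NA$ is Baire meager.

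The evaluation map $(x,f)\mapsto j^p_xf$ is a $C^1$ submersion on $B^n\times F_\alpha$. By Proposition~\ref{deg} and the proof of Theorem~\ref{main}, the maps whose $p$-jet meets $A_0$ form a rectifiable set of codimension one. If $A$ does not have order $p$, all symbols vanish on $A$, so $Z$ is empty and this set is all of $NA$.

We now assume $\alpha\geq\alpha_*$ and treat the maps whose $(p+1)$-jet meets $Z$. The argument is a variant of Bulinskaya's lemma on random fields, see \cite[Section 5]{NS}. Consider the locally compact set of pairs $(z,\lambda)$ such that
\[
|\lambda|=1,\qquad\varphi(z)=0,\qquad\lambda D\varphi(z)=0,\qquad P_\lambda\neq0.
\]
At such a pair, $z\mapsto(\varphi(z),\lambda D\varphi(z))$ is a $C^1$ submersion onto $\R^c\times\R^n$. Indeed $\varphi$ is a submersion which is constant on the fibers of $\pi$, and $\lambda D\varphi$ has rank $n$ along them. So the pair has a small neighborhood $U\times U'$, with $U$ a ball, such that
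\begin{equation}\label{subm}
\big|\{z\in U:(\varphi(z),\lambda D\varphi(z))\in B\}\big|\leq C|B|
\end{equation}
for all $\lambda\in U'$ and all Borel sets $B$, where $|\cdot|$ is the Lebesgue measure. Let $\Omega\subset U\times U'$ be a compact set of pairs as above. Let $N_\Omega$ be the closed set of maps $f$ such that $(j_x^{p+1}f,\lambda)\in\Omega$ for some $x$ and $\lambda$. Since countably many such $\Omega$ cover all the pairs, it suffices to show that $N_\Omega$ is Aronszajn null.

Let $V\subset F_\alpha$ be a subspace such that, for each $x\in\bar B^n$, the map $v\mapsto j_x^{p+1}v$ is an isomorphism from $V$ onto the space of jets at $x$. This condition is open, and the polynomials of degree at most $p+1$ satisfy it. By Proposition~\ref{facts}, it is enough to prove that $V$ is a probe for $N_\Omega$.

Fix $f\in F_\alpha$ and a ball $V_1\subset V$, and set $W=\{v\in V_1:f+v\in N_\Omega\}$. The derivatives $d^{p+1}(f+v)$, $v\in V_1$, have a common modulus of continuity $\theta=\theta(\delta)$ with $\delta\leq\theta(\delta)=o(\delta^\alpha)$. Let $v\in W$, with corresponding $x$ and $\lambda$. For $\delta$ small and $|x'-x|\leq\delta$, the jet $z=j^{p+1}_{x'}(f+v)$ belongs to $U$ and satisfies
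\begin{equation}\label{near}
|\varphi(z)|\leq C\delta,\qquad|\lambda D\varphi(z)|\leq C\theta,\qquad|\lambda\varphi(z)|\leq C\theta\delta.
\end{equation}
The second inequality holds because $D\varphi$ is Lipschitz, and the third follows by integrating it from $x$ to $x'$. Up to the value of $C$, these inequalities persist when $\lambda$ is moved by $\theta$. We may thus take $\lambda$ in a fixed subset of $U'$ with at most $C\theta^{1-c}$ elements. By \eqref{subm}, all these jets $z$ lie in a set of measure at most
\[
C\,\theta^{1-c}\cdot\delta^{c-1}\cdot\theta\delta\cdot\theta^n=C\delta^c\theta^{n-c+2}.
\]
The map $(x',v)\mapsto j^{p+1}_{x'}(f+v)$ is an affine isomorphism for each fixed $x'$, with determinant bounded from below. Fubini's theorem gives
\[
\delta^n|W|\leq C\delta^c\theta^{n-c+2}=o\big(\delta^{c+\alpha(n-c+2)}\big).
\]
The last exponent is at least $n$ since $\alpha\geq\alpha_*$. Hence $|W|=0$. \qed

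\section{Persistent tangencies}\label{sneg}

The constructions below follow Whitney \cite{W} in letting values increase slowly along chains of small balls. They persist under perturbation thanks to a covering property in the space of $1$-jets, in the spirit of blenders \cite{BD} and parablenders \cite{BCP}. Hypersurfaces of class $C^{1,1}$ with large characteristic sets already appear in \cite{Ba}.

\subsection{Capturing a critical point}\label{capture}

Fix $m\geq1$, a small $\rho>0$ and $\sigma\in[\rho,1)$, and set $\tau=\rho\sigma$. Consider a grid of mesh $8\rho$ in the cube $[\frac1{4\sqrt m},\frac1{2\sqrt m}]^m$. Its points satisfy $1/4\leq|u|\leq1/2$, and there are at least $C^{-1}\rho^{-m}$ of them. We enumerate them so that consecutive points are at distance $8\rho$. A \emph{string} is a sequence $u_0,\dots,u_L$ of consecutive points.

Let $\Xi$ be the intersection of the closed unit ball of $\R^m$ with the lattice $(\sigma/C)\Z^m$. Here $C=C(m)$ is so large that each point of the ball is within $\sigma/64$ of $\Xi$. Suppose that a string of $L+1$ points is attached to each $\xi\in\Xi$. To the point $u_j$ of this string we attach the affine function
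\[
u\longmapsto\xi\cdot u+j\tau/2-2.
\]
We denote by $(u_i,\ell_i)_{i\in I}$ the family of all the pairs thus obtained. We also fix a finite set $\mK\subset\R$, and assume that one of the following holds:
\begin{itemize}
\item[(a)] $\mK=\{0\}$ and $L\tau\geq8$;
\item[(b)] $\mK=\nu\Z\cap[-4,1]$, where $0<\nu\leq1$ and $L\tau\geq3\nu$.
\end{itemize}

\begin{lem}\label{step}
If $\ell$ is affine, $|\ell(0)|\leq1$ and $|d\ell|\leq1$, there are $i\in I$ and $\kappa\in\mK$ such that $|d(\ell+\ell_i)|\leq\sigma/2$ and $|(\ell+\ell_i)(u_i)-\kappa|\leq\tau/2$.
\end{lem}

\begin{proof}
Choose $\xi\in\Xi$ with $|d\ell+\xi|\leq\sigma/64$. Along its string, the values to be considered are $s_j=\ell(0)+(d\ell+\xi)\cdot u_j+j\tau/2-2$. They satisfy
\[
s_j-j\tau/2\in[-4,0],\qquad3\tau/8\leq s_{j+1}-s_j\leq5\tau/8.
\]
In both cases the interval $[s_0,s_L]$ meets $\mK$, and a point of this interval is within $\tau/2$ of some $s_j$.
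\end{proof}

We now iterate. Let $\delta_k=\rho^k$ and $k_0\geq0$. Let $\omega_k>0$ be a sequence tending to zero with
\begin{equation}\label{omega}
\sigma\omega_k\leq\omega_{k+1}\leq\omega_k.
\end{equation}
A word $\bi$ of length $k-k_0$ in the alphabet $I$ is said to have generation $k$. We associate to it a point $a_\bi$ and an affine function $\Lambda_\bi$. Both are zero for the empty word, and, for $\bi$ of generation $k$,
\[
a_{\bi i}=a_\bi+\delta_ku_i,\qquad\Lambda_{\bi i}(u)=\Lambda_\bi(u)+\omega_k\delta_k\,\ell_i\Big(\frac{u-a_\bi}{\delta_k}\Big).
\]
The balls $B(a_\bi,\delta_k)$ are nested along each word. A $C^1$ function $\psi$ on $\bar B(0,\delta_{k_0})$ is called \emph{admissible} if $|\psi(0)|\leq\omega_{k_0}\delta_{k_0}$, $|d\psi(0)|\leq\omega_{k_0}$, and
\begin{equation}\label{adm}
|d\psi(u)-d\psi(u')|\leq\tau\omega_k/2\quad\text{whenever }|u-u'|\leq\delta_k,\ k\geq k_0.
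\end{equation}

\begin{lem}\label{iter}
For each admissible $\psi$, there are an infinite word and a sequence $\kappa_k\in\mK$ with the following property. If $a_k,\Lambda_k$ are associated to the prefix of generation $k$, and $t_k=\sum_{k_0\leq j<k}\omega_j\delta_j\kappa_j$, then for all $k\geq k_0$
\begin{equation}\label{capt}
|(\psi+\Lambda_k)(a_k)-t_k|\leq\omega_k\delta_k,\qquad|d(\psi+\Lambda_k)(a_k)|\leq\omega_k.
\end{equation}
\end{lem}

\begin{proof}
The inequalities hold for $k=k_0$. Assume them for $k$, and let $\ell$ be the affine Taylor polynomial at $0$ of
\[
u\longmapsto\frac{(\psi+\Lambda_k)(a_k+\delta_ku)-t_k}{\omega_k\delta_k}.
\]
By \eqref{adm}, this function and its differential differ from those of $\ell$ by at most $\tau/2$ on the unit ball. Lemma~\ref{step} provides the next letter and $\kappa_k$. At generation $k+1$, the two quantities in \eqref{capt} are then at most $\tau\omega_k\delta_k\leq\omega_{k+1}\delta_{k+1}$ and $\sigma\omega_k\leq\omega_{k+1}$.
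\end{proof}

Note that the points $a_k$ converge to a point $a_\infty$ of the open ball $B(0,\delta_{k_0})$.

\subsection{The $C^{1,1}$ case}

We prove Theorem~\ref{lip}. Take $m=n-c+1\geq3$, $\sigma=\rho$, $k_0=0$ and $\omega_k=\delta_k$. We can divide $\Xi$ into a number of classes depending only on $m$, so that distinct elements of a class are at least $8\rho$ apart. We use one string for each class, these strings being disjoint. This allows $L\geq C^{-1}\rho^{-m}$. Since $\tau=\rho^2$ and $m\geq3$, condition (a) holds for $\rho$ small.

The points $b_i=(u_i,d\ell_i)\in\R^{2m}$ have norm at most $3/2$ and are at least $8\rho$ apart. So there is a smooth function $G_*$, with compact support in $B(0,2)\subset\R^{2m}$, such that $G_*(u,\xi)=\ell_i(u)$ on each $B(b_i,2\rho)$. Set $b_\bi=(a_\bi,d\Lambda_\bi)$, so that $b_{\bi i}=b_\bi+\delta_kb_i$, and define
\[
G(b)=\sum_{k\geq0}\ \sum_{\bi\text{ of generation }k}\delta_k^2\,G_*\Big(\frac{b-b_\bi}{\delta_k}\Big).
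\]
The $k$-th layer of this sum is supported in the disjoint balls $B(b_\bi,2\delta_k)$. On such a ball, the earlier layers are affine and their sum is $(u,\xi)\mapsto\Lambda_\bi(u)$. Hence, at each point, at most one layer has a non-zero second derivative. The partial sums converge in $C^1$ and have uniformly bounded second derivatives, so $G$ is $C^{1,1}$.

Let $v$ be small in $C^2(\bar B^m)$. Then $\psi=-v$ is admissible, and \eqref{capt} shows that $(a_k,d\Lambda_k)$ converges to $b_\infty=(a_\infty,dv(a_\infty))$. Passing to the limit in the partial sums, we get
\[
G(b_\infty)=v(a_\infty),\qquad\partial_uG(b_\infty)=dv(a_\infty),\qquad\partial_\xi G(b_\infty)=0.
\]
So the function $v(u)-G(u,dv(u))$ vanishes at $a_\infty$ together with its differential.

Write $x=(u,w)\in\R^m\times\R^{c-1}$, and let $v=\partial_{u_1}^{p-1}f^1$, where $f^1$ is the first component of $f$. The equations
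\[
w=0,\qquad v=G(u,\partial_uv)
\]
define a closed $C^{1,1}$ submanifold $A\subset J^p(B^n,\R^q)$ of codimension $c$. If $f$ is small in $C^{p+1}$, then $v(\cdot,0)$ is small in $C^2$. At the corresponding point $(a_\infty,0)$, the $c$ equations hold, and their differentials along $j^pf$ vanish in the $m$ directions $u$. Their rank is at most $n-m=c-1$, so $f\in NA$. \qed

\subsection{A function with persistent critical values}\label{sg}

We now take $\sigma=\rho^\beta$ with $0<\beta<1$, and we attach disjoint strings to the elements of $\Xi$. Since $\Xi$ has at most $C\sigma^{-m}$ elements, for $\rho$ small we can have
\begin{equation}\label{L}
L\tau\geq C^{-1}\rho^{1+\beta-m(1-\beta)}.
\end{equation}
We still assume (a) or (b), and we consider the compact set
\[
K=\Big\{\sum_{k\geq k_0}\omega_k\delta_k\kappa_k:\ \kappa_k\in\mK\Big\}.
\]

\begin{lem}\label{g}
Let $\mP\neq0$ be a homogeneous differential operator of order $p$ with constant coefficients on $\R^m$. There is $g\in C^{p+1}(\R^m)$, vanishing near $0$, such that for every admissible $\psi$ the function $\psi+\mP g$ has a critical value in $K$ on $B(0,\delta_{k_0})$. Moreover,
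\[
\|g\|_{C^{p+1}}\leq C_0\omega_{k_0},\qquad|d^{p+1}g(u)-d^{p+1}g(u')|\leq C_0\omega_k\quad\text{if }|u-u'|\leq\delta_k,\ k\geq k_0,
\]
where $C_0$ depends neither on $k_0$ nor on the sequence $(\omega_k)$.
\end{lem}

\begin{proof}
The operator $\mP$ maps the homogeneous polynomials of degree $p+d$ onto those of degree $d$. Using $d=0,1$, choose a linear right inverse $R$ of $\mP$ on affine functions, such that $d^{p+1}(R\ell)=R'(d\ell)$ is a constant depending linearly on $d\ell$. Let $g_*$ be smooth, with compact support in the punctured unit ball, and equal to $R\ell_i$ on each $B(u_i,\rho)$.

Call a finite word \emph{useful} if it is a prefix of an infinite word satisfying \eqref{capt} for some admissible $\psi$. Along a useful word, \eqref{adm} and \eqref{capt} give
\begin{equation}\label{useful}
|d\Lambda_j-d\Lambda_k|\leq3\omega_k\qquad(j\geq k).
\end{equation}
We define $g=\sum_{k\geq k_0}g_k$, where
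\[
g_k(u)=\sum_{\bi\text{ useful of generation }k}\omega_k\delta_k^{p+1}g_*\Big(\frac{u-a_\bi}{\delta_k}\Big).
\]
The terms of $g_k$ are supported in the disjoint balls $B(a_\bi,\delta_k)$, so $|d^sg_k|\leq C\omega_k\delta_k^{p+1-s}$ for $s\leq p+2$. The derivatives of order at most $p$ are thus summable.

For the order $p+1$, fix $u$ and $k\leq k'$. Let $j\in[k,k']$ be the last generation in which $u$ belongs to the ball of a useful word; if there is none, the sum below is zero. By \eqref{useful},
\[
\Big|\sum_{s=k}^{k'}d^{p+1}g_s(u)\Big|=\big|R'(d\Lambda_j-d\Lambda_k)+d^{p+1}g_j(u)\big|\leq C\omega_k.
\]
So the series converges in $C^{p+1}$, with the stated bound on the norm. If $|u-u'|\leq\delta_k$, the layers $s<k$ contribute to $d^{p+1}g(u)-d^{p+1}g(u')$ at most
\[
C\delta_k\sum_{s<k}\omega_s/\delta_s\leq C\omega_k\sum_{s<k}(\rho/\sigma)^{k-s}\leq C\omega_k,
\]
and the remaining ones contribute at most $C\omega_k$, as we have just seen.

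Finally, let $\psi$ be admissible and take the word given by Lemma~\ref{iter}. The function $\sum_{s<k}\mP g_s$ equals $\Lambda_k$ near $a_k$, and it converges to $\mP g$ in $C^1$. By \eqref{capt}, $a_\infty$ is a critical point of $\psi+\mP g$, with value $\lim t_k\in K$.
\end{proof}

\subsection{The case of a general submanifold}

From now on $A$ is as in Theorem~\ref{holder} and has order $p$. We set $m=n-c+1$, so that $\alpha_*=(m-1)/(m+1)$. We first locate a tangency of the simplest kind.

\begin{lem}\label{corank}
There are $z_0\in\pi^{-1}(A)$ and $\lambda_0$ such that $P_{\lambda_0}\neq0$, $\lambda_0D\varphi(z_0)=0$, and $D\varphi(z_0)$ has rank $c-1$.
\end{lem}

\begin{proof}
The points of $A$ where some symbol is not zero form a non-empty open subset of $A$. By Proposition~\ref{deg}, it contains a non-degenerate point $a$. Fix $\lambda_0$ with $P_{\lambda_0}\neq0$ at $a$. By \eqref{vertical}, the jets $z$ above $a$ such that $\lambda_0D\varphi(z)=0$ form a non-empty affine space. It is directed by the vectors $\zeta$ which annihilate all the polynomials $bP_{\lambda_0}$. Take $z_0$ in this space where the rank of $D\varphi$ is maximal, and suppose that this rank is at most $c-2$.

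Let $\lambda D\varphi(z_0)=0$ and $D\varphi(z_0)b=0$. For each direction $\zeta$ as above we have $\langle bP_\lambda,\zeta\rangle=0$, since otherwise the rank would increase at $z_0+t\zeta$ for small $t\neq0$. By duality, $bP_\lambda=b'P_{\lambda_0}$ for some $b'\in\R^n$. The kernel of $D\varphi(z_0)$ contains two independent vectors $b_1,b_2$, and we obtain the polynomial identity $b_2b_1'=b_1b_2'$. It forces $b_1'=tb_1$ for a real number $t$, hence $P_\lambda=tP_{\lambda_0}$. As $a$ is non-degenerate, $\lambda=t\lambda_0$. So the rank of $D\varphi(z_0)$ is $c-1$, a contradiction.
\end{proof}

The kernel $T$ of $D\varphi(z_0)$ has dimension $m$. Choose a linear form $u_1$ on $\R^n$ such that $u_1|_T\neq0$ and $P_{\lambda_0}(u_1)\neq0$. Complete it to affine coordinates $x=(u,w)\in\R^m\times\R^{c-1}$, centered at the source of $z_0$, in which $T=\{w=0\}$. Then $D_u\varphi(z_0)=0$, and $D_w\varphi(z_0)$ is injective with image $\ker\lambda_0$.

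Let $\eta^\gamma$ be the components of $\lambda_0d\varphi(\pi z_0)$ in these coordinates. Since $\eta^{pe_1}=P_{\lambda_0}(u_1)\neq0$, there is $e\in\R^q$ with $\eta^{pe_1}\cdot e=1$. We set
\[
v_0=\frac{u_1^p}{p!}\,e,\qquad\mP g=\sum_{|\gamma|=p}(\eta^\gamma\cdot e)\,\partial^\gamma g
\]
for functions $g$ of $u$ alone. The operator $\mP$ is not zero.

\begin{prop}\label{persist}
Let $\mC\subset F_\alpha$ be compact. There are $f_1\in F_\alpha$, $\varepsilon>0$ and a compact set $K\subset\R$ of zero length such that
\[
f_1+h\in NA+Kv_0\qquad\text{for all }h\in\mC\text{ with }\|h\|_{C^{p+1}}\leq\varepsilon.
\]
If $\alpha<\alpha_*$, we can take $K=\{0\}$.
\end{prop}

\begin{proof}
\emph{Choice of the parameters.} If $\alpha<\alpha_*$, take $\beta\in(\alpha,\alpha_*)$. The exponent in \eqref{L} is then negative, so (a) holds for $\rho$ small. Otherwise, take $\beta\in(\alpha,1)$ with $\beta-m(1-\beta)<\alpha$. For $\rho$ small, (b) then holds with $\nu=12\rho^{1+\alpha}$, and $\mK$ has at most $\rho^{-1-\alpha}/2$ elements. We fix such a $\rho$. This fixes $\sigma$, $\tau$ and the constant $C_0$ of Lemma~\ref{g}.

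\emph{Reduction to a real function.} Let $f_0$ be the polynomial of degree at most $p+1$ whose jet at $0$ is $z_0$. Consider the equation
\[
\varphi\big(j^p_{(u,w)}(f-tv_0)\big)=0.
\]
Its left-hand side is $C^1$ in $(f,u,w,t)\in C^{p+1}\times\R^{n+1}$. At $(f_0,0,0,0)$ its derivative in $(w,t)$ is invertible, because $\lambda_0$ takes the value $-1$ on the derivative in $t$. The implicit function theorem gives a locally unique solution $(w_f(u),t_f(u))$. It is $C^1$ in $(f,u)$, with bounded derivatives, on a neighborhood $\mathcal U$ of $(f_0,0)$. We put
\[
z_f(u)=j^{p+1}_{(u,w_f(u))}\big(f-t_f(u)v_0\big).
\]
For $z$ near $z_0$, with source $x$, define $\lambda(z)$ by the linear equations
\[
\lambda(z)D_w\varphi(z)=0,\qquad\lambda(z)\sum_{|\gamma|\leq p}\partial_{y_\gamma}\varphi(z)\,\partial^\gamma v_0(x)=1.
\]
It is $C^1$, and $\lambda(z_0)=\lambda_0$. Differentiating our equation in $u$, we get
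\[
dt_f(u)=\Theta(z_f(u)),\qquad\text{where }\Theta(z)=\lambda(z)D_u\varphi(z).
\]
If $dt_f(u)=0$, then $\lambda D\varphi$ vanishes at $z_f(u)$, and therefore $f-t_f(u)v_0\in NA$. So it suffices to arrange that $t_f$ has a critical value in $K$.

\emph{The main estimate.} We take $f=f_0+ge+h$, with $g=g(u)$ and $h\in\mC$, and we set $\psi=t_f-\mP g$. The components of order at most $p$ of $z_f(u)$ are uniformly Lipschitz in $u$. Up to constants, those of order $p+1$ are the derivatives of $ge+h$ at $(u,w_f(u))$.

The map $\Theta$ is $C^1$. Since $D_u\varphi(z_0)=0$, its differential at $z_0$ is that of $\lambda_0D_u\varphi$. By \eqref{total}, this differential sends the vertical vector $d^{p+1}g(u)\,e$ to $d(\mP g)(u)$. Let $\theta(\delta)=o(\delta^\alpha)$ be a common non-decreasing modulus of continuity of the $d^{p+1}h$, $h\in\mC$; it exists by compactness. We shrink $\mathcal U$ so that $d\Theta$ stays close enough to $d\Theta(z_0)$ on a ball containing all the $z_f(u)$. For $(f,u),(f,u')\in\mathcal U$ and $|u-u'|\leq\delta$, we then have
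\begin{equation}\label{est}
|d\psi(u)-d\psi(u')|\leq C_1\big(\delta+\theta(C_1\delta)\big)+\frac{\tau}{4C_0}\,\big|d^{p+1}g(u)-d^{p+1}g(u')\big|,
\end{equation}
where $C_1$ does not depend on $g$ or $h$.

\emph{Choice of $g$.} Set
\[
\omega'_k=\frac{4C_1}{\tau}\big(\delta_k+\theta(C_1\delta_k)\big),\qquad\omega_k=\max_{0\leq j\leq k}\sigma^{k-j}\omega'_j.
\]
The sequence $\omega'_k$ is non-increasing, so $\omega_k$ satisfies \eqref{omega}. Since $\omega'_k=o(\delta_k^\alpha)$ and $\sigma<\rho^\alpha$, we have $\omega_k=o(\delta_k^\alpha)$. Let $g$ be given by Lemma~\ref{g}, and $f_1=f_0+ge$. The modulus of continuity in that lemma shows that $f_1\in F_\alpha$. We take $k_0$ so large that $\mathcal U$ contains $(f_1+h,u)$ whenever $|u|\leq\delta_{k_0}$ and $h$ is small in $C^{p+1}$.

By \eqref{est}, the function $\psi$ satisfies \eqref{adm}. When $h=0$, we have $\psi(0)=0$ and $d\psi(0)=0$, because $g$ vanishes near $0$. By continuity, $\psi$ is admissible for all $h\in\mC$ with $\|h\|_{C^{p+1}}$ small enough. By Lemma~\ref{g}, the function $t_f=\psi+\mP g$ then has a critical value in $K$.

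In case (a), $K=\{0\}$. In case (b), for every $k\geq k_0$ the set $K$ is covered by at most $(\rho^{-1-\alpha}/2)^k$ intervals of length $O(\omega_k\delta_k)=O(\rho^{k(1+\alpha)})$. So it has zero length.
\end{proof}

\noindent\textbf{End of the proof of Theorem~\ref{holder}.}
Let $\mu$ be any Borel probability measure on $F_\alpha$, and let $\mC$ be a compact set with $\mu(\mC)>0$. We apply Proposition~\ref{persist} to $\mC-\mC$. Choose a compact set $\mC'\subset\mC$ of positive measure whose diameter in $C^{p+1}$ is at most $\varepsilon$, and a point $h_0\in\mC'$. Then
\[
\mC'\subset(h_0-f_1)+NA+Kv_0.
\]
If $\alpha<\alpha_*$, then $K=\{0\}$, and $\mu$ gives positive measure to a translate of $NA$. So $NA$ is not Haar null. For any $\alpha$, the same inclusion shows that no measure $\mu$ has the property of Lemma~\ref{thick} with $R=NA$. So $NA$ is not rectifiable of positive codimension. \qed

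\begin{thebibliography}{AMM}

\bibitem[AR]{AR} R. Abraham and J. Robbin, \emph{Transversal Mappings and Flows}, Benjamin, 1967.

\bibitem[AMM]{AMM} G. Alberti, A. Massaccesi and A. Merlo, Tangency sets of non-involutive distributions and unrectifiability in Carnot--Carath\'eodory spaces, arXiv:2503.01373.

\bibitem[Ba]{Ba} Z. M. Balogh, Size of characteristic sets and functions with prescribed gradient, \emph{J. Reine Angew. Math.} 564 (2003), 63--83.

\bibitem[BCP]{BCP} P. Berger, S. Crovisier and E. Pujals, Iterated functions systems, blenders, and parablenders, in \emph{Recent Developments in Fractals and Related Fields}, Birkh\"auser, 2017.

\bibitem[Be]{Be} P. Bernard, On the number of Mather measures of Lagrangian systems, \emph{Arch. Ration. Mech. Anal.} 197 (2010), 1011--1031.

\bibitem[BM]{BM} P. Bernard and V. Mandorino, Some remarks on Thom's transversality theorem, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 14 (2015), 361--386. Section numbers refer to arXiv:1206.6950.

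\bibitem[BD]{BD} C. Bonatti and L. J. D\'iaz, Persistent nonhyperbolic transitive diffeomorphisms, \emph{Ann. of Math.} 143 (1996), 357--396.

\bibitem[EM]{EM} Y. Eliashberg and N. Mishachev, \emph{Introduction to the h-Principle}, American Mathematical Society, 2002.

\bibitem[G]{G} M. Gromov, \emph{Partial Differential Relations}, Springer, 1986.

\bibitem[HSY]{HSY} B. R. Hunt, T. Sauer and J. A. Yorke, Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces, \emph{Bull. Amer. Math. Soc.} 27 (1992), 217--238.

\bibitem[NS]{NS} F. Nazarov and M. Sodin, Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions, arXiv:1507.02017.

\bibitem[W]{W} H. Whitney, A function not constant on a connected set of critical points, \emph{Duke Math. J.} 1 (1935), 514--517.

\bibitem[Z]{Z} L. Zaj\'i\v{c}ek, On Lipschitz and d.c. surfaces of finite codimension in a Banach space, \emph{Czechoslovak Math. J.} 58 (2008), 849--864.

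\end{thebibliography}

\end{document}
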